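\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\fdot}{{\,\cdot\,}}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of existence for probability measure-valued polynomial diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence and well-posedness theorem of Cuchiero, Larsson and Svaluto-Ferro for polynomial diffusions with values in the probability measures. A cylinder polynomial cannot distinguish the Dirac mass at a point of the support of $\nu$ from a suitable bounded density with respect to $\nu$. Mass can therefore be moved as if every point of the support were an atom, and the positive maximum principle reduces to the derivative tests for functions of one real variable. We also shorten the proof of the companion characterization of generators with full domain, where one cubic test polynomial identifies the form of both coefficients.
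\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we reprove the main existence and well-posedness result of \citet{CLS}, their Theorem~5.6, under its original hypotheses. The result produces diffusions with values in the probability measures on a locally compact Polish space $E$. It covers the process of \citet{FV}, its variants with type-dependent sampling rates (see \citealp[Section~5.7.8]{D}), and conditional laws of particles driven by a common noise. The generator $L$ acts on cylinder polynomials
\[
p(\nu)=\phi\big(\langle g_1,\nu\rangle,\ldots,\langle g_m,\nu\rangle\big),\qquad \langle g,\nu\rangle=\int g\,d\nu .
\]
By a classical theorem in \citet{EK}, the essential task is to show that $Lp(\nu)\le0$ whenever $\nu$ maximizes $p$.

One would like to compare $\nu$ with $\nu+t(\delta_y-\delta_x)$, but for $y\neq x$ and $t>0$ this is a probability measure only if $x$ is an atom of $\nu$. \citet[Theorem~3.1]{CLS} get around this by removing mass from shrinking balls around $x$, with step sizes adapted to the masses of the balls, and passing to the limit in Taylor expansions on the space of measures. Their Theorem~3.4 then treats the common noise by expanding tensor products of a group of isometries. These optimality conditions were carried over to Wasserstein-type spaces by \citet[Theorem~5.1]{LS}, and the same two arguments were adapted to finite measures by \citet[Section~3]{CGPS}.

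Our observation is that the naive comparison is legitimate as it stands. The polynomial $p$ sees only finitely many integrals, and for these, $\delta_x$ can be replaced \emph{exactly} by a bounded density with respect to $\nu$ whenever $x\in\supp(\nu)$. This is Lemma~\ref{L:move}. It gives a single inequality for a polynomial in the real variable $t$, and its first two coefficients handle mutation and resampling. The common noise needs no separate optimality theorem, because its contribution to $Lp(\nu)$ is a sum of second derivatives of $p$ along curves of probability measures; see \eqref{eq:split}. No localization, approximation of measures, or Taylor formula on the space of measures is needed.

The device in Lemma~\ref{L:move} is known in other fields. The density is the reproducing, or Christoffel--Darboux, kernel of a finite-dimensional function space; see \citet[Section~4]{L} for its role as a substitute for a Dirac mass. In the theory of truncated moment problems it is also known that each point in the support of a representing measure is an atom of some representing measure; see \citet[Corollary~16]{DS} and \citet{BF}. What we add is its use for the maximum principle.

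From \citet{CLS} we keep the plan of solving the martingale problem on a compactification, the curves of measures induced by the groups, and the use of conservativity. For path continuity we use the standard fourth moment estimate in place of the carr\'e-du-champ criterion of \citet{BE}, so the structure theory of polynomial operators is not needed either. Apart from textbook facts, the only result we quote is Theorem~\ref{T:EK}, on which the original proof also rests.

\citet[Theorem~5.9]{CLS} show in addition that their conditions are sharp when $L$ has the largest possible domain. We reprove this too. A single cubic test polynomial takes the place of their auxiliary polynomials of growing degree, and the uniform boundedness principle supplies the bounds on both coefficients.

After the notation below, Section~\ref{S:pol} introduces polynomials and proves Lemma~\ref{L:move}. Section~\ref{S:op} describes the operators. The main theorem is stated and proved in Section~\ref{S:ex}. Appendix~\ref{S:app} proves the sharpness result and is not used elsewhere. Numbered results of other papers refer to their arXiv versions.

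\subsection{Notation and basic definitions}

We fix a locally compact Polish space $E$ and follow the notation of \citet{CLS}.

\begin{itemize}
\item $E^\Delta$ is the one-point compactification of $E$. For compact $E$ we put $E^\Delta=E$, and all statements about $\Delta$ are void.

\item $M(E)$ and $M_1(E)$ are the finite signed measures and the probability measures, with the weak topology. The space $K:=M_1(E^\Delta)$ is compact and metrizable, and $M_1(E)$ is its topological subspace $\{\nu\colon\nu(\{\Delta\})=0\}$.

\item $C_\Delta(E)$ stands for $C(E^\Delta)$, and $\widehat C_\Delta(E^k)$ for the symmetric functions in $C((E^\Delta)^k)$, both with the supremum norm $\|\fdot\|$. We identify these functions with their restrictions to $E$ and $E^k$.

\item $D\subseteq C_\Delta(E)$ is a dense linear subspace with $1\in D$. Tensor products are symmetrized, and $D^{\otimes k}$ is the span of the functions $g^{\otimes k}$, $g\in D$. For a linear map $A\colon D\to C_\Delta(E)$ we set $(A\otimes A)(g\otimes h)=Ag\otimes Ah$.
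\end{itemize}

An operator $\Acal$ obeys the \emph{positive maximum principle} on a space $S$ if $\Acal f(x)\le0$ whenever $f$ is in its domain, $x\in S$, and $f(x)=\sup_S f\ge0$. An operator $B\colon D\to C_\Delta(E)$ is \emph{$E$-conservative} if there are $g_j\in D\cap C_0(E)$ such that $g_j\to1$ on $E$ and $(Bg_j)^-\to0$ on $E^\Delta$, boundedly and pointwise.

\section{Polynomials of measure arguments}\label{S:pol}

Let $P$ be the space of functions $p(\nu)=\sum_{k=0}^m\langle h_k,\nu^k\rangle$ on $M(E)$, where $h_k\in\widehat C_\Delta(E^k)$ and $\nu^k$ is the product measure. The degree of $p$ is the largest $k$ with $h_k\ne0$. The same formula defines $p$ on $M(E^\Delta)$, and $p$ is continuous on $K$.

Write $\ell_g(\nu)=\langle g,\nu\rangle$. The space $P^D$ is spanned by $1$ and the powers $\ell_g^k$ with $g\in D$. By polarization, it consists of the functions $p=\phi(\ell_{g_1},\ldots,\ell_{g_m})$ with $g_j\in D$ and $\phi$ an ordinary polynomial. It is dense in $C(K)$ by Stone--Weierstrass. The first two derivatives of $p$ in the directions of Dirac masses are
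\[
\partial p(\nu)=\sum_j\phi_j\,g_j\in D,\qquad
\partial^2p(\nu)=\sum_{j,l}\phi_{jl}\,g_j\otimes g_l\in D^{\otimes2},
\]
where the partial derivatives $\phi_j$ and $\phi_{jl}$ are evaluated at $(\langle g_1,\nu\rangle,\ldots,\langle g_m,\nu\rangle)$.

The next lemma lets us remove mass from any point of the support.

\begin{lemma}\label{L:move}
Let $p\in P^D$, $\nu\in K$, $x\in\supp(\nu)$ and $y\in E^\Delta$. Then
\[
p\big(\nu+t(\delta_y-\delta_x)\big)\le\max_Kp\qquad\text{for all sufficiently small $t\ge0$.}
\]
\end{lemma}

\begin{proof}
Write $p=\phi(\ell_{g_1},\ldots,\ell_{g_m})$ and let $V$ be the span of $1,g_1,\ldots,g_m$. A continuous function that vanishes $\nu$-a.e.\ vanishes at $x$. Evaluation at $x$ is thus a well-defined linear functional on the finite-dimensional image of $V$ in $L^2(\nu)$, so there is $\kappa\in V$ with $g(x)=\langle g\kappa,\nu\rangle$ for all $g\in V$. For $0\le t\le1/\|\kappa\|$, the measure $(1-t\kappa)\nu+t\delta_y$ is nonnegative and has the same integrals on $V$ as $\nu+t(\delta_y-\delta_x)$. Hence it lies in $K$ and gives the same value to $p$.
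\end{proof}

\section{Polynomial operators}\label{S:op}

A linear operator $L\colon P^D\to P$ is \emph{$M_1(E)$-polynomial} if each $Lp$ agrees on $M_1(E)$ with a polynomial of degree at most $\deg(p)$. We consider operators of the form
\begin{equation}\label{eq:L}
Lp(\nu)=\langle B\,\partial p(\nu),\nu\rangle+\tfrac12\langle Q\,\partial^2p(\nu),\nu^2\rangle,\qquad\nu\in M_1(E),
\end{equation}
with linear maps $B\colon D\to C_\Delta(E)$ and $Q\colon D^{\otimes2}\to\widehat C_\Delta(E^2)$. By continuity, \eqref{eq:L} then holds on all of $K$. It gives $L1=0$ and, for $q=\ell_g-c$ with $g\in D$ and $c\in\R$,
\begin{equation}\label{eq:power}
L(q^k)(\nu)=k\,q(\nu)^{k-1}\langle Bg,\nu\rangle+\tbinom k2\,q(\nu)^{k-2}\langle Q(g\otimes g),\nu^2\rangle .
\end{equation}
Each $p\in P^D$ is a linear combination of $1$ and powers $\ell_g^k$ with $k\le\deg(p)$, so any such $L$ is $M_1(E)$-polynomial.

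Resampling is described by a rate $\alpha\colon E^2\to\R$ and the operator
\[
\Psi(h)(x,y)=\tfrac12\big(h(x,x)+h(y,y)-2h(x,y)\big).
\]
Note that $\Psi(g\otimes g)(x,y)=\frac12(g(x)-g(y))^2$. The rate may be unbounded, and its values on the diagonal are irrelevant, so we take them to be zero. We need to make sense of it at $\Delta$.

\begin{lemma}\label{L:alpha}
Suppose $R\colon D^{\otimes2}\to\widehat C_\Delta(E^2)$ satisfies $Rh=\alpha\Psi(h)$ on $E^2$, with $\alpha$ nonnegative and symmetric. Then $\alpha$ has a nonnegative symmetric extension to $(E^\Delta)^2$, continuous off the diagonal, for which this identity holds everywhere.
\end{lemma}

\begin{proof}
Given $x\ne y$ in $E^\Delta$, choose $g\in D$ with $g(x)\ne g(y)$. Near $(x,y)$, the quotient $R(g\otimes g)/\Psi(g\otimes g)$ is continuous and agrees with $\alpha$ on the dense set $E^2$. This defines the extension off the diagonal, where the identity follows by continuity. Each $Rh$ vanishes on the diagonal of $E^2$, hence at $(\Delta,\Delta)$, so we may put $\alpha(\Delta,\Delta)=0$.
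\end{proof}

\section{Existence and uniqueness of polynomial diffusions}\label{S:ex}

A \emph{solution} of the martingale problem for $L$ started at $\nu$ is a c\`adl\`ag adapted $M_1(E)$-valued process $X$ with $X_0=\nu$ such that
\[
p(X_t)-p(X_0)-\int_0^tLp(X_s)\,ds
\]
is a martingale for all $p\in P^D$. Solutions with values in $K$ are defined in the same way. The problem is \emph{well-posed} if for each $\nu\in M_1(E)$ a solution exists and is unique in law.

The \emph{moment formula} holds for $h\in\widehat C_\Delta(E^k)$ if there are functions $u_h(t)\in\widehat C_\Delta(E^k)$, $t\ge0$, such that every continuous solution satisfies
\begin{equation}\label{eq:moment}
\E\big[\langle h,X_T^k\rangle\mid\Fcal_t\big]=\langle u_h(T-t),X_t^k\rangle,\qquad t\le T.
\end{equation}
In \citet{CLS}, $u_h$ is the solution of a linear equation on $E^k$. For the main theorem it only matters that $u_h$ does not depend on $X$.

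We use the following classical result.

\begin{theorem}[{\citealp[Theorem~4.5.4 and Remark~4.5.5]{EK}}]\label{T:EK}
Let $S$ be a compact metrizable space, and let $\Acal$ be a densely defined linear operator on $C(S)$ that obeys the positive maximum principle and satisfies $\Acal1=0$. Then the martingale problem for $\Acal$ has a c\`adl\`ag $S$-valued solution from every starting point.
\end{theorem}

We can now prove the main theorem.

\begin{theorem}[{\citealp[Theorem~5.6]{CLS}}]\label{T:main}
Let $L$ be of the form \eqref{eq:L}, and assume the following.
\begin{enumerate}
\item\label{c1} $B1=0$, and $B$ is $E$-conservative.
\item\label{c2} $Q=\alpha\Psi+\sum_{i=1}^nA_i\otimes A_i$. Here $\alpha\colon E^2\to\R$ is nonnegative and symmetric, and each $A_i$ generates a strongly continuous group $(T_{i,t})_{t\in\R}$ of positive isometries of $C_\Delta(E)$ and has $D$ and $A_i(D)$ in its domain.
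\item\label{c3} $G:=B-\frac12\sum_{i=1}^nA_i^2$ obeys the positive maximum principle on $E^\Delta$.
\end{enumerate}
Then $L$ is $M_1(E)$-polynomial, a solution of its martingale problem exists from every $\nu\in M_1(E)$, and all solutions have continuous paths. The problem is well-posed provided that the moment formula holds for all $h\in D^{\otimes k}$ and $k\in\N$.
\end{theorem}

\begin{proof}
We saw in Section~\ref{S:op} that $L$ is $M_1(E)$-polynomial. Extend $\alpha$ to $(E^\Delta)^2$ by Lemma~\ref{L:alpha}, applied with $R=Q-\sum_iA_i\otimes A_i$.

\medskip\noindent\emph{Step 1: the maximum principle.}
We have $T_{i,t}1\le1$ for all $t\in\R$, and positivity gives $1=T_{i,t}T_{i,-t}1\le T_{i,t}1$. Thus $T_{i,t}1=1$. It follows that $G1=0$, and that for $\nu\in K$ the formula $\langle g,\nu_{i,t}\rangle=\langle T_{i,t}g,\nu\rangle$ defines a curve in $K$ through $\nu$. For $g\in D$, the function $t\mapsto\langle g,\nu_{i,t}\rangle$ is twice differentiable, with derivatives $\langle A_ig,\nu\rangle$ and $\langle A_i^2g,\nu\rangle$ at zero.

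Let $p\in P^D$, and put $f=\partial p(\nu)$ and $h=\partial^2p(\nu)$. By the ordinary chain rule, the second derivative of $p(\nu_{i,t})$ at zero is $\langle A_i^2f,\nu\rangle+\langle(A_i\otimes A_i)h,\nu^2\rangle$. Therefore
\begin{equation}\label{eq:split}
Lp(\nu)=\langle Gf,\nu\rangle+\frac12\langle\alpha\Psi(h),\nu^2\rangle+\frac12\sum_{i=1}^n\frac{d^2}{dt^2}\,p(\nu_{i,t})\Big|_{t=0}.
\end{equation}
Suppose now that $\nu$ maximizes $p$ over $K$. The last term in \eqref{eq:split} is then nonpositive. For $x\in\supp(\nu)$ and $y\in E^\Delta$, Lemma~\ref{L:move} shows that the polynomial in $t$
\[
p\big(\nu+t(\delta_y-\delta_x)\big)-p(\nu)=t\,\big(f(y)-f(x)\big)+t^2\,\Psi(h)(x,y)+O(t^3)
\]
is nonpositive for small $t\ge0$. Hence $f(y)\le f(x)$ for all $y$, and \ref{c3} applied to $f-f(x)$ gives $Gf(x)\le0$. If $y$ also lies in $\supp(\nu)$, then $f(y)=f(x)$ by symmetry, and so $\Psi(h)(x,y)\le0$. All three terms in \eqref{eq:split} are thus nonpositive, and $Lp(\nu)\le0$.

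In particular $p|_K=0$ implies $Lp|_K=0$, so $L$ is an operator on $C(K)$. Theorem~\ref{T:EK} yields a $K$-valued solution from every starting point.

\medskip\noindent\emph{Step 2: continuity.}
Let $X$ be any $K$-valued solution, fix $g\in D$, and set $Y=\langle g,X\rangle$. By \eqref{eq:power} there is a constant $C$ such that $q=\ell_g-c$ satisfies $|L(q^2)|\le C$ and $|L(q^4)|\le Cq^2$ on $K$ whenever $|c|\le\|g\|$. Since $q^k$ and $L(q^k)$ are polynomials in $c$, we may take $c=Y_s$ in the martingale property on $[s,t]$. This gives $\E[(Y_t-Y_s)^2]\le C(t-s)$, and then
\[
\E[(Y_t-Y_s)^4]\le C\int_s^t\E[(Y_r-Y_s)^2]\,dr\le C^2(t-s)^2 .
\]
By Kolmogorov's criterion the c\`adl\`ag process $Y$ is a.s.\ continuous. Letting $g$ run through a countable dense subset of $D$, we see that $X$ is a.s.\ continuous. We discard the exceptional null set.

\medskip\noindent\emph{Step 3: no mass reaches $\Delta$.}
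Let $X$ start at $\nu\in M_1(E)$, and let $\tau$ be its hitting time of the closed set $\{\mu\in K\colon\mu(\{\Delta\})\ge\varepsilon\}$, where $\varepsilon>0$. For the functions $g_j$ provided by \ref{c1}, optional stopping gives
\[
\E[\langle g_j,X_{t\wedge\tau}\rangle]\ge\langle g_j,\nu\rangle-\E\int_0^t\langle(Bg_j)^-,X_s\rangle\,ds .
\]
By dominated convergence, $\E[X_{t\wedge\tau}(E)]\ge1$, so $\P(\tau\le t)=0$. Since $t$ and $\varepsilon$ are arbitrary, almost every path stays in $M_1(E)$ at all times. This proves existence.

\medskip\noindent\emph{Step 4: uniqueness.}
Let $X$ be a solution started at $\nu$. It is continuous by Step~2. For $0=t_0<\cdots<t_{j+1}$, $F\in C(K^{j+1})$ and $h\in D^{\otimes k}$, formula \eqref{eq:moment} gives
\[
\E\big[F(X_{t_0},\ldots,X_{t_j})\langle h,X_{t_{j+1}}^k\rangle\big]
=\E\big[F(X_{t_0},\ldots,X_{t_j})\langle u_h(t_{j+1}-t_j),X_{t_j}^k\rangle\big].
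\]
As $P^D$ is dense in $C(K)$, the law of $(X_{t_0},\ldots,X_{t_j})$ determines that of $(X_{t_0},\ldots,X_{t_{j+1}})$. By induction, $\nu$ determines the law of $X$.
\end{proof}

For the largest possible domain there is a converse, which we prove in Appendix~\ref{S:app}.

\begin{theorem}[{\citealp[Theorem~5.9]{CLS}}]\label{T:sharp}
For $D=C_\Delta(E)$ and a linear operator $L\colon P^D\to P$, the following are equivalent.
\begin{enumerate}
\item\label{s1} $L$ is $M_1(E)$-polynomial, and its martingale problem is well-posed and has only continuous solutions.
\item\label{s2} $L$ is of the form \eqref{eq:L} with $Q=\alpha\Psi$ and
\begin{equation}\label{eq:B}
Bg(x)=\int\big(g(\xi)-g(x)\big)\,\nu_B(x,d\xi),\qquad x\in E.
\end{equation}
Here $\nu_B$ is a finite nonnegative kernel from $E$ to $E$, and $\alpha$ is a bounded nonnegative symmetric function on $(E^\Delta)^2$ that is continuous off the diagonal.
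\end{enumerate}
When these conditions hold, $B$ and $Q$ are bounded. So are the dual operators $L_k$ on $\widehat C_\Delta(E^k)$, which send the coefficient $h\in D^{\otimes k}$ of $p(\nu)=\langle h,\nu^k\rangle$ to the coefficient in $Lp(\nu)=\langle L_kh,\nu^k\rangle$, $\nu\in M_1(E)$. The moment formula holds for every $h\in\widehat C_\Delta(E^k)$, with $u_h(t)=e^{tL_k}h$.
\end{theorem}

\appendix

\section{Proof of Theorem~\ref{T:sharp}}\label{S:app}

Both implications use the following bound. Suppose $B\colon C_\Delta(E)\to C_\Delta(E)$ is given by \eqref{eq:B} with finite measures $\nu_B(x,\fdot)$ on $E^\Delta$. We may assume that $\nu_B(x,\{x\})=0$. The functional $g\mapsto Bg(x)$ then has norm $2\nu_B(x,E^\Delta)$. Since each $Bg$ is bounded, the uniform boundedness principle gives
\begin{equation}\label{eq:lambda}
\lambda:=\|B\|=2\sup_{x\in E}\nu_B(x,E^\Delta)<\infty .
\end{equation}

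\subsection*{Proof that \ref{s2} implies \ref{s1} and the final assertions}

If $g\ge0$, then $Bg+\lambda g\ge0$ on $E$, and hence on $E^\Delta$. Together with $B1=0$, this gives the positive maximum principle on $E^\Delta$. If $g_j\in C_0(E)$ and $0\le g_j\uparrow1$ on $E$, then $Bg_j\to0$ boundedly on $E$ and $Bg_j(\Delta)\ge0$, so $B$ is $E$-conservative. Theorem~\ref{T:main} thus applies with all $A_i=0$, and it remains to prove the moment formula.

By \eqref{eq:power}, the dual operator is given on $D^{\otimes k}$ by
\[
L_k=\sum_iB^{(i)}+\sum_{i<j}Q^{(ij)},
\]
where the superscripts indicate the variables acted on. Since $\|Q\|\le2\|\alpha\|$, its norm is at most $k\lambda+k(k-1)\|\alpha\|$. It therefore extends to the closure $\widehat C_\Delta(E^k)$ of $D^{\otimes k}$. For a solution $X$ and an event $H\in\Fcal_t$, put $m_s(h)=\E[1_H\langle h,X_{t+s}^k\rangle]$. The martingale property gives
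\[
m_s(h)=m_0(h)+\int_0^sm_r(L_kh)\,dr,
\]
first for $h\in D^{\otimes k}$, and then for $h\in\widehat C_\Delta(E^k)$ by density. Iterating, and using $|m_r(h)|\le\|h\|$, we obtain $m_s(h)=m_0(e^{sL_k}h)$. This is \eqref{eq:moment}.

\subsection*{Proof that \ref{s1} implies \ref{s2}}

\emph{Step 1: the form of $L$.}
On $M_1(E)$, a polynomial of degree at most $k$ equals $\langle h,\nu^k\rangle$ for some $h\in\widehat C_\Delta(E^k)$, as one sees by multiplying the lower order terms by powers of $\ell_1$. For $k\le2$, evaluation at the measures $\delta_x$ and $\frac12(\delta_x+\delta_y)$ shows that $h$ is unique. The polynomial property therefore defines linear maps $B$ and $Q$ through
\[
L\ell_g(\nu)=\langle Bg,\nu\rangle,\qquad
\big(L(\ell_g\ell_h)-\ell_gL\ell_h-\ell_hL\ell_g\big)(\nu)=\langle Q(g\otimes h),\nu^2\rangle,\qquad\nu\in M_1(E).
\]
Let $X$ be a continuous solution started at $\nu$. Then $\ell_g(X)$ is a continuous semimartingale with drift $\langle Bg,X_t\rangle\,dt$, and integration by parts shows that its covariation with $\ell_h(X)$ is $\langle Q(g\otimes h),X_t^2\rangle\,dt$. By It\^o's formula, the drift rate $Lp(X_t)$ of $p(X)$ equals the right-hand side of \eqref{eq:L} at $X_t$. Both are continuous in $t$, so $t=0$ yields \eqref{eq:L}. Since $\ell_1(X)$ is constant, we also get $B1=0$ and $Q(1\otimes h)=0$. Finally,
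\begin{equation}\label{eq:min}
Lp(\nu)=\lim_{t\downarrow0}\frac1t\,\E[p(X_t)-p(\nu)]\ge0\qquad\text{if $\nu$ minimizes $p$ over $M_1(E)$.}
\end{equation}

\medskip\noindent\emph{Step 2: a cubic test polynomial.}
Let $\nu\in M_1(E)$ and $g,h\in D$, with $g\ge0$ and $\langle g,\nu\rangle=0$. The polynomial
\[
p=\ell_g\,\big(1+\ell_h-\ell_h(\nu)\big)^2
\]
is nonnegative on $M_1(E)$ and vanishes at $\nu$. Hence $0\le Lp(\nu)=\langle Bg,\nu\rangle+2\langle Q(g\otimes h),\nu^2\rangle$. Since $h$ may be replaced by any real multiple, we conclude that
\begin{equation}\label{eq:cubic}
\langle Bg,\nu\rangle\ge0\qquad\text{and}\qquad\langle Q(g\otimes h),\nu^2\rangle=0 .
\end{equation}

\medskip\noindent\emph{Step 3: the form of $Q$.}
The equality in \eqref{eq:cubic} extends to every $g\in D$ that equals a constant $c$ on $\supp(\nu)$, because $g=c+(g-c)^+-(g-c)^-$. Taking $\nu=\delta_x$ shows that $Q(g\otimes h)(x,x)=0$. For $\nu=\frac12(\delta_x+\delta_y)$ with $x\neq y$ we then have
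\[
\langle Q(g\otimes h),\nu^2\rangle=\tfrac12Q(g\otimes h)(x,y).
\]
This symmetric bilinear form in $(g,h)$ vanishes when $g(x)=g(y)$, so it is a multiple of $(g(x)-g(y))(h(x)-h(y))$. The multiple is nonnegative by \eqref{eq:min} with $p=(\ell_g-\ell_g(\nu))^2$. Thus $Q=\alpha\Psi$ on $E^2$ with $\alpha$ nonnegative and symmetric, and we extend $\alpha$ by Lemma~\ref{L:alpha}.

For $x\ne y$ in $E^\Delta$, the functional $g\mapsto\alpha(x,y)^{1/2}(g(x)-g(y))$ has norm $2\alpha(x,y)^{1/2}$. The square of its value at $g$ is at most $2\|Q(g\otimes g)\|$, whatever $x$ and $y$ are. By the uniform boundedness principle, $\alpha$ is bounded.

\medskip\noindent\emph{Step 4: the form of $B$.}
By \eqref{eq:cubic} with $\nu=\delta_x$, the functional $g\mapsto Bg(x)$ is positive on $C_0(E^\Delta\setminus\{x\})$. The Riesz representation theorem and $B1=0$ give \eqref{eq:B} with a finite measure $\nu_B(x,\fdot)$ on $E^\Delta\setminus\{x\}$, and so \eqref{eq:lambda} holds. The function $2\nu_B(x,E^\Delta)=\sup_{\|g\|\le1}Bg(x)$ is lower semicontinuous in $x$. Hence $\int g\,d\nu_B(x,\fdot)=Bg(x)+g(x)\nu_B(x,E^\Delta)$ is Borel in $x$ for each $g\in D$, which shows that $\nu_B$ is a kernel.

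It remains to see that $\nu_B(x,\{\Delta\})=0$. A solution started at $\delta_x$ satisfies
\[
\E[\langle g,X_t\rangle]=g(x)+\int_0^t\E[\langle Bg,X_s\rangle]\,ds,\qquad g\in D.
\]
Both sides are integrals of $g$ against finite signed measures on $E^\Delta$. The identity therefore holds for all bounded Borel $g$, with $Bg$ given by \eqref{eq:B}. The choice $g=1_{\{x\}}$ gives $\E[X_s(\{x\})]\ge1-\lambda s$. The choice $g=1_{\{\Delta\}}$ then gives
\[
0=\int_0^t\E[\langle\nu_B(\fdot,\{\Delta\}),X_s\rangle]\,ds\ge\nu_B(x,\{\Delta\})\int_0^t(1-\lambda s)\,ds .
\]
Taking $t>0$ small completes the proof. \qed

\end{document}
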